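\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Alternating signatures for area contracting maps]
{Alternating signatures for area contracting period doubling maps of
the disk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The signature of a period doubling cascade in the disk records how each
orbit winds around the preceding one. Moreira showed that it is not
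eventually monotone for a smooth area contracting embedding with bounded
geometry. We give a short, elementary and self-contained proof. It rests
on the fact that, over long ranges, the rescaled increments of the
signature are odd integers and are the successive differences of a
sequence with finitely many values. The proof applies to every choice of
the periodic orbits, and it also shows that the monotone blocks of the
signature have bounded length.
\end{abstract}

\maketitle

\section{Introduction}

Kupka--Smale diffeomorphisms of the sphere without sinks or sources were
found in class $C^1$ by Bowen and Franks \cite{BF}, in class $C^2$ by
Franks and Young \cite{FY}, and in class $C^\infty$ by Gambaudo, van
Strien and Tresser \cite{GST}. Each is built from an embedding of the
disk that carries a period doubling cascade, but the last cascade is
braided differently from the first two.

The difference shows in the signature $\lambda_n=\ell_n/2^n$, where
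$\ell_n$ counts the turns of the orbit of period $2^n$ around the orbit
of period $2^{n-1}$. Gambaudo, Sullivan and Tresser \cite{GSuT} proved
that this sequence converges for $C^1$ diffeomorphisms. It is monotone in
the Bowen--Franks--Young models. Moreira \cite{M} showed that, for a
$C^\infty$ area contracting embedding with bounded geometry, it rises and
falls infinitely often.

We give a shorter proof of Moreira's theorem (Theorem \ref{main}). The
general plan is his: take a singular limit of renormalizations, look near
a point where it has rank one, exclude flat points by bounded geometry,
and count half turns on intervals of monotonicity. Singular limits were
used earlier, for a related question, in \cite{CGM}. The argument is
simplified in three ways.
\begin{enumerate}
\item We do not renormalize the limit map, and we need no limits of
scaling maps or quotient dynamics. We only take Hausdorff limits of the
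atoms. One of the limit atoms is a smooth arc, and we work on it.
\item The estimate of Courcelle \cite{C} for the number of periodic
points in each interval of monotonicity, which \cite{M} quotes, is
replaced by a telescoping sum with one term for each critical point.
\item We conclude by the pigeonhole principle, which needs no bound on
the numbers of half turns. So there is no need for convergent isotopies,
or for linking numbers of a non-injective map.
\end{enumerate}
We also prove two facts about the limit dynamics that \cite{M} uses
without proof: the relevant increments do not vanish, and each periodic
point lies between its two sons. The second (Lemma \ref{between}) is
needed because the periodic orbits can be chosen in more than one way. It
could be deduced from the theorem of Martens, de Melo and van Strien
\cite{MMS} that orbits of large period are repelling. We obtain it
directly, by a variant of the usual cross-ratio estimate. None of the
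cited results is used in the proofs.

Section \ref{s:cascades} contains the definitions. The theorem is stated
in Section \ref{s:main}. Subsection \ref{s:interval} deals with maps of
the interval, Subsection \ref{s:reduction} reduces the problem to such a
map, and Subsection \ref{s:proof} completes the proof.

\section{Cascades of periodic orbits}\label{s:cascades}

We identify the plane with $\C$, and write $\D$ for the closed unit disk
and $|A|$ for the diameter of a set $A$.

Let $F$ be an orientation preserving embedding of a closed topological
disk $\Delta$ in the plane. A \emph{twist function} of $F$ is a
continuous real function $\theta_F$, defined on the pairs of distinct
points of $\Delta$, such that
\[
\pi\,\theta_F(x,y)\quad\text{is an argument of}\quad
\frac{F(y)-F(x)}{y-x}.
\]
An isotopy $(F_t)$ from the inclusion to $F$ provides one, namely the
angle swept by $F_t(y)-F_t(x)$, divided by $\pi$. The space of pairs is
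connected, so two twist functions differ by an even integer. In
particular all of them are symmetric in $x$ and $y$.

If $F(\Delta)\subset\Delta$ and $x\ne y$ are periodic points, let
$\lambda_F(x,y)$ be the average of $\theta_F/2$ along the orbit of the
pair $(x,y)$. The following invariance is standard.

\begin{lemma}\label{invariance}
Let $f:\D\to\D$ and $F:\Delta\to\Delta$ be orientation preserving
embeddings, and suppose that $\psi\circ F=f^N\circ\psi$ for an embedding
$\psi:\Delta\to\D$. There are $\epsilon=\pm1$ and $\kappa\in\Z$ such
that, for all periodic pairs,
\[
\lambda_F(x,y)=\epsilon N\lambda_f(\psi(x),\psi(y))+\kappa .
\]
\end{lemma}

\begin{proof}
Conjugating $F$ by a reflection changes the sign of the twist, so we may
assume that $\psi$ preserves orientation. Let maps act diagonally on
pairs. Then $\theta_F+\theta_\psi\circ F$ and
$\theta_\psi+\sum_{j=0}^{N-1}\theta_f\circ f^j\circ\psi$ are twist
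functions of the same embedding, so they differ by an even integer. The
terms in $\theta_\psi$ cancel when we average along a periodic orbit
of~$F$.
\end{proof}

\subsection{Infinitely renormalizable maps}

An orientation preserving embedding $f:\D\to\D$ is
\emph{$(2)_n$-infinitely renormalizable} if there are closed disks
$\D=D_0\supset D_1\supset\cdots$ such that $f^{2^n}(D_n)\subset D_n$ and
the sets $f^i(D_n)$, $0\le i<2^n$, have disjoint interiors. These sets
are the \emph{atoms of generation $n$}. The disks are parametrized by
$\alpha_n=\xi_0\circ\cdots\circ\xi_{n-1}:\D\to D_n$, where the
\emph{scaling maps} $\xi_n:\D\to\D$ are embeddings. The
\emph{renormalizations} of $f$ are the maps
\[
f_n=\alpha_n^{-1}\circ f^{2^n}\circ\alpha_n .
\]
Their atoms of generation $m$ are the sets
$f_n^i(\alpha_n^{-1}(D_{n+m}))$, $0\le i<2^m$. Each contains two atoms of
generation $m+1$, called its \emph{children}.

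For a $C^\infty$ map, the hypothesis of \emph{bounded geometry} in
\cite{M} includes the following two conditions, and we use no others.
\begin{itemize}
\item For each $k$, the $C^k$ norms of $f_n$, $\xi_n$ and $\xi_n^{-1}$
are bounded independently of $n$.
\item There are $0<a<b<1$ such that every atom $A$ of every $f_n$, with
children $A'$ and $A''$, satisfies
$a|A|\le|A'|,|A''|\le b|A|$ and $\dist(A',A'')\ge a|A|$.
\end{itemize}
We say that $f$ \emph{contracts area} if $|\det Df|\le\beta$ for some
$\beta<1$.

\subsection{Bounded cascades and the signature}

Under bounded geometry the atoms of one generation are disjoint. By
Brouwer's theorem, $f$ then has an orbit $O_n$ of period $2^n$ with one
point in each atom of generation $n$. Any such sequence $(O_n)_{n\ge0}$
is a \emph{cascade of periodic orbits associated to $f$}. The next
definition collects the properties that we shall carry to the limit.

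\begin{definition}\label{bounded}
Let $g$ be a continuous map of a compact subset of the plane to itself. A
\emph{bounded cascade} for $g$ consists of compact connected sets $A_m^i$
(the atoms) and points $p_m^i\in A_m^i$, for $m\ge0$ and
$i\in\Z/2^m\Z$, such that $A_0^0$ is the domain of $g$ and
\begin{enumerate}
\item $A_m^i$ contains its children $A_{m+1}^i$ and $A_{m+1}^{i+2^m}$;
\item $g(A_m^i)\subset A_m^{i+1}$ and $g(p_m^i)=p_m^{i+1}$;
\item for some constants $C\geq1$ and $0<a<b<1$, every atom $A$ of
generation $m$, with children $A'$ and $A''$, satisfies
\[
C^{-1}a^m\le|A|\le Cb^m,\qquad \dist(A',A'')\ge C^{-1}|A| .
\]
\end{enumerate}
\end{definition}

We write $\cA_m$ for the family of atoms of generation $m$, which are
disjoint, $O_m$ for the orbit $\{p_m^i\}$, and $p_A$ for the point of
$O_m$ in $A\in\cA_m$. Since $g^{2^m}$ exchanges the children of $A$, the
point $p_A$ lies in neither of them. The compact set
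\[
K=\bigcap_{m}\ \bigcup_{A\in\cA_m}A
\]
meets every atom, satisfies $g(K)\subset K$, and contains no periodic
point. A bounded cascade is inherited by bi-Lipschitz conjugates of $g$,
and by the return map $g^{2^r}$ on an atom of generation $r$.

If $B$ is a child of $A\in\cA_m$, we call $p_B$ a \emph{son} of $p_A$.
The $2^{m+1}$ pairs $(p_A,p_B)$ form a single orbit. For a cascade
associated to $f$, put
\[
\lambda_{m+1}=\lambda_f(p_A,p_B),\qquad
\ell_{m+1}=2^{m+1}\lambda_{m+1}.
\]
Thus $\ell_{m+1}$ is an integer: the number of turns of a son around its
father during $2^{m+1}$ iterations. The sequence $(\lambda_n)_{n\ge1}$ is
the \emph{signature}. A change of isotopy adds the same integer to all
its terms.

\section{Main result}\label{s:main}

\begin{theorem}\label{main}
Let $f:\D\to\D$ be a $C^\infty$ orientation preserving embedding that is
$(2)_n$-infinitely renormalizable, has bounded geometry and contracts
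area. Let $(\ell_n/2^n)_n$ be the signature of any cascade of periodic
orbits associated to $f$. For every $N\ge1$ there are $n_0,n_1\ge N$ such
that
\[
\frac{\ell_{n_0}}{2^{n_0}}<\frac{\ell_{n_0+1}}{2^{n_0+1}}
\qquad\text{and}\qquad
\frac{\ell_{n_1}}{2^{n_1}}>\frac{\ell_{n_1+1}}{2^{n_1+1}} .
\]
Moreover one can take $n_0,n_1\le N+R$, where $R$ does not depend on $N$.
\end{theorem}

Apart from its last sentence, this is Theorem 3.1 of \cite{M}. It has the
following immediate consequence, which is also in \cite{M}.

\begin{corollary}
No such embedding has the Bowen--Franks--Young signature $(1/2^n)_n$.
\end{corollary}

\subsection{Cascades for smooth maps of the interval}\label{s:interval}

In this subsection $h:I\to I$ is a $C^\infty$ map of a compact interval
with a bounded cascade. Its atoms are intervals. A critical point is any
zero of $h'$.

\begin{lemma}\label{nonflat}
The set $K$ contains finitely many critical points $c_1,\dots,c_q$, all
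of finite order, and $q\ge1$. There is $m_0$ such that each atom of
generation $m\ge m_0$ contains at most one of them, and no other critical
point.
\end{lemma}

\begin{proof}
Let $z\in K$, and let $A\in\cA_m$ contain $z$. The set $h(A)$ meets both
children of the next atom, so $|h(A)|\ge C^{-2}a^m$. If all derivatives
of $h$ vanished at $z$, Taylor's formula would give $|h(A)|=O(b^{dm})$
for every $d$, which is false once $b^d<a$. Hence $z$ has a punctured
neighbourhood without critical points. Since $K$ is compact and the atoms
shrink, this gives the finiteness and $m_0$. If $q=0$, then $h^{2^{m_0}}$
is monotone on an atom of generation $m_0$. This is impossible, as it has
a point of period $4$ there.
\end{proof}

\begin{lemma}\label{between}
There is $m_1\ge m_0$ such that $p_A$ lies between the two children of
$A$ whenever $A$ has generation $m\ge m_1$.
\end{lemma}

\begin{proof}
Let $T_A$ be the convex hull of $K\cap A$, and let $T_k$ be the union of
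the $T_A$ for $A\in\cA_k$. Call the open interval
$T_A\setminus(T_{A'}\cup T_{A''})$ the \emph{gap} of $A$. For $k\ge m_0$
the gaps of generation $k$ contain no critical point. Also
$h(T_k)\subset T_k$, because the extrema of $h$ on $T_A$ are attained at
points of $K$. So a periodic orbit that meets $T_k$ lies in $T_k$, and
one that meets a gap of generation $k$ lies in the union
$T_k\setminus T_{k+1}$ of these gaps.

Let $m\ge m_0+2$. An atom $A\in\cA_{m-2}$ contains four atoms of $\cA_m$,
and the middle two lie in $T_A$. Thus $O_m\subset T_{m-2}$. Since $O_m$
misses $T_{m+1}$, it lies in the gaps of some generation $k$ with
$m-2\le k\le m$. If $k=m$ we are done. Suppose that $k<m$.

Fix a gap $(u,v)$ of generation $k$. Let $P$ be the set of periodic
points in it, and put $H=h^{2^k}$. Each $h^i(P)$ lies in one gap, where
$h$ is strictly monotone, so $H$ is a monotone bijection of $P$. Then
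$H^2$ is increasing on $P$, and therefore fixes $P$ pointwise. As $P$
meets $O_m$, we have $m=k+1$, and $H$ is decreasing on $P$. The set $P$
is compact, being the set of fixed points of $H^2$ in $[u,v]$, and $H$
exchanges $x=\min P$ and $y=\max P$. Now $u$ is the rightmost point of
$K$ in a child, and $H^2(u)$ is another point of $K$ in that child. So
$H^2(u)<u$. It follows that $H^2(t)<t$ on $[u,x)$, and hence
\begin{equation}\label{mult}
H'(x)H'(y)=(H^2)'(x)\ge1 .
\end{equation}

The intervals $S_i=h^i([x,y])$, $0\le i<2^k$, lie one in each gap of
generation $k$, and $S_{2^k}=S_0$. Put $\phi=\log|h'|$. By Jensen's
inequality and the error formula for the trapezoidal rule,
\[
\log\frac{|S_{i+1}|}{|S_i|}\ \ge\ \frac1{|S_i|}\int_{S_i}\phi
\ =\ \frac{\phi(h^i(x))+\phi(h^i(y))}2-\frac{|S_i|^2}{12}\,\phi''(t_i)
\]
for some $t_i\in S_i$. Summing over $0\le i<2^k$ and using \eqref{mult},
we get $\sum_i|S_i|^2\phi''(t_i)\ge0$.

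On the atoms of generation $m_0$, the function $h'$ is the product of
$\prod_j(t-c_j)^{\nu_j}$, where $\nu_j\ge1$, and a smooth function
without zeros. So $\phi''(t)\le C_1-(t-c_1)^{-2}$ there, for a constant
$C_1>0$. Let $A\in\cA_k$ contain $c_1$. The interval $S_i$ that lies in
$A$ contains a point of $O_{k+1}$ from each child of $A$. For this $i$ we
have $|S_i|\ge C^{-1}|A|\ge C^{-1}|t_i-c_1|$. Therefore
\[
0\ \le\ \sum_i|S_i|^2\phi''(t_i)\ \le\ C_1\sum_i|S_i|^2-C^{-2}
\ \le\ C_1|I|\,Cb^{m-1}-C^{-2},
\]
which is false for large $m$.
\end{proof}

Remove $c_1,\dots,c_q$ from the union of the atoms of generation $m_1$,
and call the finitely many components that remain \emph{laps}. For an
atom $A$ of generation $m\ge m_1$, let $G_A$ be the open interval between
its children. It contains $p_A$ and no critical point. The next lemma is
the source of the alternation.

\begin{lemma}\label{count}
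Let $w$ be an integer valued function on the union of the laps. Suppose
that $w$ is constant on each lap, and odd exactly where $h'<0$. Put
$W_m=\sum_{A\in\cA_m}w(p_A)$. Among the numbers
\[
W_{m+1}-2W_m,\qquad m_1\le m<m_1+2^q,
\]
at least one is positive and at least one is negative.
\end{lemma}

\begin{proof}
Let $m\ge m_1$ and $A\in\cA_m$. Since $h$ is monotone on $G_A$, it
reverses the order of the children of $A$ exactly when $w(p_A)$ is odd.
As $h^{2^m}$ exchanges them, $W_m$ is odd. So all the numbers in the
statement are odd.

Next,
\[
W_{m+1}-2W_m=\sum_{A\in\cA_m}\ \sum_{B\text{ child of }A}
\bigl(w(p_B)-w(p_A)\bigr).
\]
The segment from $p_A$ to $p_B$ lies in $G_A\cup B$, so the corresponding
term vanishes unless $B$ contains a critical point. One term remains for
each $c_j$. If $A_m(c_j)$ denotes the atom of $\cA_m$ containing $c_j$,
we obtain
\[
W_{m+1}-2W_m=V_{m+1}-V_m,\qquad\text{where}\quad
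V_m=\sum_{j=1}^q w\bigl(p_{A_m(c_j)}\bigr).
\]
The point $p_{A_m(c_j)}$ lies in one of the at most two laps adjacent to
$c_j$. Hence $V_m$ takes at most $2^q$ values, and two of
$V_{m_1},\dots,V_{m_1+2^q}$ are equal. The increments between them are
nonzero and have sum zero, so both signs occur.
\end{proof}

\subsection{Reduction of the dynamics to an interval}\label{s:reduction}

We return to a map $f$ and a cascade as in Theorem \ref{main}.

\begin{proposition}\label{reduction}
Every infinite set of positive integers has an infinite subset $\cN$ with
the following property. There are an integer $r\ge1$, a smooth closed
disk $\Delta$, a compact interval $I\subset\Delta\cap\R$, and orientation
preserving embeddings $F_n:\Delta\to\Delta$, $n\in\cN$, such that:
\begin{enumerate}
\item the $F_n$ converge uniformly, and the limit restricts to a
$C^\infty$ map $h:I\to I$ with a bounded cascade;
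\item for each atom $A$ of $h$ there are points $p_A(n)\to p_A$ in
$\Delta$ such that, for a twist function $\theta_n$ of $F_n$ and all
$m\ge0$,
\begin{equation}\label{link}
\frac12\sum_{A\in\cA_m}\ \sum_{B\text{ child of }A}
\theta_n\bigl(p_A(n),p_B(n)\bigr)
=\epsilon_n\,\ell_{n+r+m+1}+2^{m+1}\kappa_n ,
\end{equation}
where $\epsilon_n=\pm1$ and $\kappa_n\in\Z$ do not depend on $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The atoms of $f_n$ and the orbits $\alpha_n^{-1}(O_{n+m}\cap D_n)$ form a
bounded cascade for $f_n$, with constants independent of $n$. By the
Arzel\`a--Ascoli theorem and a diagonal argument, choose $\cN$ so that
$f_n\to g$ in $C^\infty$, each point $p_m^i$ converges, and each atom
$A_m^i$ converges in the Hausdorff metric. The conditions of Definition
\ref{bounded} pass to the limit, so $g$ has a bounded cascade. The
equalities $g(A_m^i)=A_m^{i+1}$, $0\le i<2^m-1$, also pass to the limit.
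If $M$ bounds the first derivatives of all $\xi_n^{\pm1}$, then
$|\det Df_n|\le M^{4n}\beta^{2^n}\to0$. Thus $\det Dg\equiv0$.

We show that $g$ maps a neighbourhood of some point of $K$ into a smooth
curve. Consider the pairs of points of $K$ that lie in the two different
children of one atom of generation $m$. They form a compact set which $g$
maps into itself. So a closest pair $x,y$ satisfies
$|g(x)-g(y)|\ge|x-y|$. Let $v$ be the unit vector along $y-x$. For large
$m$ the two points are so close that $|Dg(x)v|\ge1/2$ and
$|Dg(y)v|\ge1/2$. If one of them is interior to $\D$, call it $z$.
Otherwise put $z=x$. In this case $v$ is almost tangent to $\partial\D$,
so $Dg(z)$ does not vanish on the tangent line to $\partial\D$.

In either case one component of $g$, say $g_1$, is the first of a pair of
local coordinates $(s,t)$ in which some neighbourhood $U$ of $z$ in $\D$
is a rectangle. (On the boundary, take $t=1-|\cdot|^2$.) The equation
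$\det Dg=0$ now reads $\partial g_2/\partial t=0$. So $g(U)$ lies in the
graph of a smooth function over a coordinate axis. A shear and a rotation
give a $C^\infty$ diffeomorphism $\sigma$ of the plane with
$\sigma(g(U))\subset\R$.

Since $z\in K$, the set $U$ contains an atom, and hence an atom $A_r^i$
with $0\le i<2^r-1$. Then $I=\sigma(A_r^{i+1})=\sigma(g(A_r^i))$ is a
compact interval of $\R$. Put
\[
\Delta=\sigma(\D),\qquad F_n=\sigma\circ f_n^{2^r}\circ\sigma^{-1},
\qquad h=\sigma\circ g^{2^r}\circ\sigma^{-1}|_I .
\]
The map $h$ inherits a bounded cascade from $g$, which proves (1).

Let $p_A(n)$ be the image under $\sigma$ of the periodic point of $f_n$
whose limit defines $p_A$. The pairs in \eqref{link} form one orbit of
$F_n$, of length $2^{m+1}$. The embedding
$\psi=\alpha_n\circ\sigma^{-1}$ satisfies
$\psi\circ F_n=f^{2^{n+r}}\circ\psi$, and it sends each of these pairs to
a point of the orbit $O_{n+r+m}$ of $f$ and one of its sons. By Lemma
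\ref{invariance}, the left side of \eqref{link} equals
$2^{m+1}(\epsilon_n2^{n+r}\lambda_{n+r+m+1}+\kappa_n)$, which proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

Suppose that the theorem fails. Then the signature has arbitrarily long
blocks of consecutive terms that are monotone in the weak sense.
Discarding the first half of each block, we find infinitely many $n$, and
numbers $R_n\to\infty$, such that $\lambda_n,\dots,\lambda_{n+R_n}$ is
monotone. Apply Proposition \ref{reduction} to this set of integers, and
use the notation of Subsection \ref{s:interval} for the resulting map
$h$. From now on $n\to\infty$ in $\cN$.

Let $\Omega=\{(x,y)\in I\times I: h(x)\ne h(y)\}$. If
$(x_n,y_n)\to(x,y)\in\Omega$, then
\[
\frac{F_n(y_n)-F_n(x_n)}{y_n-x_n}\ \longrightarrow\
\frac{h(y)-h(x)}{y-x}\in\R\setminus\{0\}.
\]
So $\theta_n(x_n,y_n)$ is within $o(1)$ of an integer, which may depend
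on $n$ and is odd exactly when this limit is negative. The estimate is
uniform near any compact path in $\Omega$, and $\theta_n$ is continuous.
Hence two sequences whose limits are joined by a path in $\Omega$ give
the same integer for large $n$.

Fix two distinct points in each lap, and let the value of $w_n$ on that
lap be the integer nearest to $\theta_n$ at this pair. For large $n$, the
function $w_n$ satisfies the hypothesis of Lemma \ref{count}.

Let $B$ be a child of an atom $A$ of generation $m\ge m_1$, and let $t$
move from $p_B$ towards $p_A$. The pair $(p_A,t)$ stays in $\Omega$.
Indeed, while $t\in B$, the point $h(t)$ lies in an atom of generation
$m+1$, and $h(p_A)$ does not. After that $t\in G_A$, where $h$ is
strictly monotone. Once $t$ is in the lap of $p_A$, we can continue
inside $\Omega$ to the pair fixed in that lap, in one order or the other.
Since $\theta_n$ is symmetric, it follows that
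\[
\theta_n\bigl(p_A(n),p_B(n)\bigr)=w_n(p_A)+o(1).
\]

Let $W_m$ be the sums of Lemma \ref{count} for $w=w_n$. By \eqref{link},
the integers $W_m$ and $\epsilon_n\ell_{n+r+m+1}+2^{m+1}\kappa_n$ differ
by $o(1)$. For large $n$ they are therefore equal throughout the finite
range $m_1\le m\le m_1+2^q$. Thus
\[
W_{m+1}-2W_m=\epsilon_n\,2^{n+r+m+2}
\bigl(\lambda_{n+r+m+2}-\lambda_{n+r+m+1}\bigr),
\qquad m_1\le m<m_1+2^q .
\]
By Lemma \ref{count}, these numbers take both signs. As soon as
$R_n>r+m_1+2^q$, this contradicts the monotonicity of
$\lambda_n,\dots,\lambda_{n+R_n}$. \qed

\begin{thebibliography}{GSuT}

\bibitem[BF]{BF} R. Bowen and J. Franks, ``The periodic points of maps of
the disk and the interval,'' \textsl{Topology} \textbf{15} (1976)
337--342.

\bibitem[CGM]{CGM} E. Catsigeras, J.-M. Gambaudo and F. J. Moreira,
``Infinitely renormalizable diffeomorphisms of the disk at the boundary
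of chaos,'' \textsl{Proc. Amer. Math. Soc.} \textbf{126} (1998) 297--304.

\bibitem[C]{C} O. Courcelle, ``Cascades d'orbites p\'eriodiques en
dimension 1 et 2: hyperbolicit\'e et renormalisation,'' Thesis,
Universit\'e de Nice--Sophia Antipolis, 1996.

\bibitem[FY]{FY} J. Franks and L.-S. Young, ``A $C^2$ Kupka--Smale
diffeomorphism of the disk with no sources or sinks,'' in
\textsl{Dynamical Systems and Turbulence}, Lecture Notes in Math.
\textbf{898}, Springer, 90--98.

\bibitem[GST]{GST} J.-M. Gambaudo, S. van Strien and C. Tresser,
``H\'enon-like maps with strange attractors: there exist $C^\infty$
Kupka--Smale diffeomorphisms on $S^2$ with neither sinks nor sources,''
\textsl{Nonlinearity} \textbf{2} (1989) 287--304.

\bibitem[GSuT]{GSuT} J.-M. Gambaudo, D. Sullivan and C. Tresser,
``Infinite cascades of braids and smooth dynamical systems,''
\textsl{Topology} \textbf{33} (1994) 85--94.

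\bibitem[MMS]{MMS} M. Martens, W. de Melo and S. van Strien,
``Julia--Fatou--Sullivan theory for real one-dimensional dynamics,''
\textsl{Acta Math.} \textbf{168} (1992) 273--318.

\bibitem[M]{M} F. J. Moreira, ``Topological obstructions to smoothness
for infinitely renormalizable maps of the disk,'' arXiv:math/0307240
(2003).

\end{thebibliography}

\end{document}
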